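\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{lmodern}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Bohnenblust--Hille bounds of order $d^{3/2}$]
{Bohnenblust--Hille Bounds of Order $d^{3/2}$ for All Finite Local Systems}
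\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bohnenblust--Hille inequality bounds the $\ell_{2d/(d+1)}$ norm of the
coefficients of a polynomial of degree $d$ by a dimension-free multiple of
its supremum norm. For functions of interaction order at most $d$ on
products of a $q$-point space, Barbosa, N\'u\~nez-Alarc\'on, Pellegrino and
Raposo obtained a constant of order $d^{\beta_q}$ up to logarithmic factors,
where $\beta_2=5/2$ and $\beta_q\to\infty$ as $q\to\infty$.
We prove the bound $C(q)d^{3/2}$ for every $q$ and every local orthonormal
basis. For homogeneous expansions we obtain $C(q)\,d\log(ed)$. On each fixed
level the constant is linear in $d$, and on the Boolean cube this order is
optimal. The method also gives the constant $163\sqrt d$ for complex
polynomials on the polydisc. Whether the constants are bounded remains open.
\end{abstract}

\maketitle
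\tableofcontents

\section{Introduction}

In 1931, Bohnenblust and Hille \cite{BH} settled Bohr's problem on the
absolute convergence of Dirichlet series by means of a dimension-free
coefficient estimate. Put $p_d=2d/(d+1)$ and
$\mathbb T=\{z\in\mathbb C:|z|=1\}$. For a $d$-homogeneous polynomial
$P(z)=\sum_{|\alpha|=d}c_\alpha z^\alpha$ on $\mathbb C^N$, the estimate reads
\[
\Bigl(\sum_{|\alpha|=d}|c_\alpha|^{p_d}\Bigr)^{1/p_d}
\le B_d^{\mathrm{pol}}\max_{z\in\mathbb T^N}|P(z)|,
\]
with $B_d^{\mathrm{pol}}$ independent of $N$. The best constant was shown to
be at most exponential by Defant, Frerick, Ortega-Cerd\`a, Ouna\"ies and Seip
\cite{DFOOS}, and subexponential by Bayart, Pellegrino and
Seoane-Sep\'ulveda \cite{BPS}. Pellegrino and Teixeira \cite{PT} then proved
polynomial growth, with the unoptimized power $5$.

Let $\mathsf B_d^{\mathrm{Bool}}$ be the corresponding constant for the Walsh
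coefficients of functions of degree at most $d$ on $\{-1,1\}^N$. After the
subexponential estimate of Defant, Masty{\l}o and P\'erez \cite{DMP},
Ivanisvili \cite{Iv} obtained the power $27$, and Slote, Tseng and Volberg
\cite{STV} obtained every power larger than $3/2+1/\log2=2.94\ldots$. The
best earlier bound known to us is that of Barbosa, N\'u\~nez-Alarc\'on,
Pellegrino and Raposo \cite[Theorem~A]{BNPR}:
\begin{equation}\label{eq:old-Bool}
\mathsf B_d^{\mathrm{Bool}}\le Cd^{5/2}(1+\log d)^3.
\end{equation}

Their theorem is stated for finite local systems, and we work in the same
setting. Let $\Omega$ be a set of $q\ge2$ points with uniform probability
$\mu_q$. Let $\Phi=(\varphi_0,\ldots,\varphi_{q-1})$ be an orthonormal basis
of $L_2(\Omega,\mu_q)$ with $\varphi_0\equiv1$. A function
$f:\Omega^N\to\mathbb C$ expands as
\[
f=\sum_{\alpha\in\{0,\ldots,q-1\}^N}\wh f_\Phi(\alpha)\Phi_\alpha,
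\qquad \Phi_\alpha(x)=\prod_{j=1}^N\varphi_{\alpha_j}(x_j).
\]
Write $\supp\alpha=\{j:\alpha_j\ne0\}$ and $s(\alpha)=|\supp\alpha|$. The
function has \emph{interaction order at most $d$} if only indices with
$s(\alpha)\le d$ occur. It is \emph{homogeneous of order $d$} if only indices
with $s(\alpha)=d$ occur. We denote by $\mathsf B_d^{\le}(\Omega,\Phi)$ and
$\mathsf B_d^{=}(\Omega,\Phi)$ the best constants, over all $N$, in
\[
\|\wh f_\Phi\|_{p_d}\le\mathsf B\,\|f\|_\infty
\]
for these two classes. The Walsh system is the case $q=2$. The characters of
the cyclic group of order $q$ give the setting of \cite{PR,SV}, which
contains the total-degree class of \cite{SVZ}.

For $q\ge3$ the earlier powers depend on the hypercontractive exponent
\[
\gamma_2=\frac12,\qquad \gamma_q=\frac{q\log(q-1)}{4(q-2)}\quad(q\ge3).
\]
Slote and Volberg \cite{SV} obtained the power $5+4\gamma_q$ for cyclic
groups, and \cite[Theorem~A]{BNPR} gives
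\begin{equation}\label{eq:old-q}
\mathsf B_d^{\le}(\Omega,\Phi)\le C(q)\,d^{3/2+2\gamma_q}(1+\log d)^{K(q)}.
\end{equation}
The power in \eqref{eq:old-q} is at least $5/2$ and tends to infinity with
$q$. Our main result replaces it by $3/2$ for all $q$ and removes the
logarithmic factor.

\begin{theoremA}
For every $q\ge2$ there is $C(q)$ such that, for all $\Phi$ and all $d\ge1$,
\[
\mathsf B_d^{\le}(\Omega,\Phi)\le C(q)\,d^{3/2}.
\]
In particular, $\mathsf B_d^{\mathrm{Bool}}\le Cd^{3/2}$. Moreover, if $f$ has
interaction order at most $d$ and $1\le k\le d$, then
\begin{equation}\label{eq:levels}
\Bigl(\sum_{s(\alpha)=k}|\wh f_\Phi(\alpha)|^{p_k}\Bigr)^{1/p_k}
\le C(q)\sqrt k\,d\,\|f\|_\infty .
\end{equation}
On the Boolean cube, the best constant in \eqref{eq:levels} is at least
$d/(3k)$.
\end{theoremA}

The proof gives $C(q)\le Cq^{17}$. On a fixed Boolean level, the theorem
determines the order of growth in $d$. The earlier estimate on fixed levels
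$k\ge2$ had order $d^{3/2}$ \cite[Proposition~2.6]{BNPR}.

In two cases the power $3/2$ can be lowered to $1$ at a logarithmic cost.

\begin{theoremB}
For every $q\ge2$ there is $C(q)$ such that, for all $\Phi$ and all $d\ge1$:
\begin{enumerate}
\item $\mathsf B_d^{=}(\Omega,\Phi)\le C(q)\,d\log(ed)$;
\item if $N\ge d$ and $f:\Omega^N\to\mathbb C$ has interaction order at most
$d$, then
\[
\|\wh f_\Phi\|_{p_d}\le C(q)\,d\log(eN/d)\,\|f\|_\infty .
\]
\end{enumerate}
\end{theoremB}

Part (1) also improves the Hardy--Littlewood bounds of \cite{BNPR}; see
Corollary~\ref{cor:HL}. On the polydisc, a variant of the argument gives a
smaller power and does not require homogeneity.

\begin{theoremC}
Every polynomial $P(z)=\sum_{|\alpha|\le d}c_\alpha z^\alpha$ on
$\mathbb C^N$ satisfies
\[
\Bigl(\sum_{|\alpha|\le d}|c_\alpha|^{p_d}\Bigr)^{1/p_d}
\le163\sqrt d\,\max_{z\in\mathbb T^N}|P(z)|.
\]
In particular, $B_d^{\mathrm{pol}}\le163\sqrt d$.
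\end{theoremC}

These results do not decide the central question, namely whether the
constants are bounded in $d$. The known lower bounds stay bounded:
$\mathsf B_d^{\mathrm{Bool}}\ge2^{1-1/d}$ by \cite{DMPS}, and
$\liminf_dB_d^{\mathrm{pol}}\ge2$ by \cite{PT}. We do not claim that the powers
$3/2$ and $1/2$ are optimal. A uniform Boolean bound would also bound the
real multilinear constants, for which the estimate of \cite{BPS} is a
positive power of $d$.

The ingredients of the proofs, and their origins, are as follows.

\begin{itemize}
\item \textbf{Multi-block reduction.} Random partitions of the coordinates,
combined with simultaneous estimates on all levels, were introduced in
\cite{PT} and adapted to the cube in \cite{Iv,STV}. The reduction to the
complements of $L$ blocks comes from \cite{BNPR}.
Lemma~\ref{lem:reduction} recasts these ideas in terms of weights, using
the description of R\'enyi entropy by exponential code lengths
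\cite{Campbell}. Random restrictions are used in a related way for Fourier
entropy in \cite{KKLMS}.

\item \textbf{Sparse sections.} The arguments in \cite{Iv,STV,BNPR} bound each
section by the supremum norm of the whole function. We record instead that
the reduction ends on a section containing a fraction of order $1/d$ of the
coordinates. Such a section carries only that fraction of the $\ell_1$ norm
of the gradient, and this cancels the loss from the reduction
(Proposition~\ref{prop:main}). The gradient is then estimated by
Bernstein's inequality, as in \cite{Sar,FHKL}.

\item \textbf{Fixed levels.} We bound every fixed level by the gradient, with
no dependence on the degree (Proposition~\ref{prop:fixed}). Level two is
tested against Riesz products, and the error terms are absorbed.

\item \textbf{Two-point sections.} Restricting each coordinate to two random
points transfers the Boolean estimate to $\Omega^N$
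(Lemma~\ref{lem:transfer}). Hypercontractivity for large alphabets is used
only once, so $\gamma_q$ enters the constant and not the power.

\item \textbf{One variable at a time (Theorem~C).} On the polydisc we freeze
single variables and apply a contractive inequality of Kulikov \cite{Kul}.
\end{itemize}

Logarithms are natural and $[N]=\{1,\ldots,N\}$. Norms of functions refer to
uniform probability measures, and norms of coefficients to counting measure.
The letters $c,C$ denote positive absolute constants, and $C(q)$ depends only
on $q$.

\begin{table}[htbp]
\caption{Principal notation.}\centering
\begin{tabular}{@{}p{2.4cm}p{11.4cm}@{}}
\toprule
Symbol & Meaning\\
\midrule
$f_S$ & Component of $f$ with active set $S$.\\
$\cA_k(f)$ & $\ell_{p_k}$ norm of $(\|f_S\|_2)_{|S|=k}$.\\
$\cE_I(f)$ & Weighted energy of the levels in $I$; see \eqref{eq:energy}.\\
$\cG h$ & Pointwise $\ell_1$ norm of the gradient of $h:\{-1,1\}^N\to\mathbb R$.\\
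$h^{J,y}$ & Section of $h$ with the coordinates outside $J$ fixed at $y$.\\
$h_\omega$ & Two-point section of $f$; see \eqref{eq:two-point}.\\
\bottomrule
\end{tabular}
\end{table}

\section{Auxiliary results for the Bohnenblust--Hille estimate}

\subsection{Components and two classical inequalities}

For $S\subseteq[N]$ put
$f_S=\sum_{\supp\alpha=S}\wh f_\Phi(\alpha)\Phi_\alpha$. This function depends
only on the coordinates in $S$ and has mean zero in each of them. These two
properties characterize the orthogonal decomposition $f=\sum_Sf_S$. It is
therefore independent of $\Phi$, and it commutes with taking real and
imaginary parts. Since $f_S$ has at most $(q-1)^{|S|}$ coefficients,
H\"older's inequality gives
\begin{equation}\label{eq:basis}
\Bigl(\sum_{\supp\alpha=S}|\wh f_\Phi(\alpha)|^{p_k}\Bigr)^{1/p_k}
\le\sqrt{q-1}\,\|f_S\|_2\qquad(|S|\le k).
\end{equation}
For Theorems~A and B it is thus enough to estimate the numbers $\|f_S\|_2$
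for real $f$. We write
\[
\cA_k(f)=\Bigl(\sum_{|S|=k}\|f_S\|_2^{p_k}\Bigr)^{1/p_k}.
\]

The next lemma is hypercontractivity from $L_{p_k}$ to $L_2$, where
$p_k-1=(k-1)/(k+1)$. For $q=2$ it is due to Bonami and Beckner
\cite{Bon,Bec}. For general $q$ it follows from
\cite[Theorem~3.5 and Corollary~A.5]{DSC}; see \cite[Proposition~3.1]{PR}.

\begin{lemma}\label{lem:hyper}
If $g$ is a function on a finite product of uniform $q$-point spaces and
$k\ge2$, then
\[
\sum_S\Bigl(\frac{k-1}{k+1}\Bigr)^{2\gamma_q|S|}\|g_S\|_2^2\le\|g\|_{p_k}^2 .
\]
\end{lemma}

We also need Finner's generalization of H\"older's inequality \cite{Fin}.

\begin{lemma}\label{lem:Finner}
Let $Y$ be a finite set. Let $J_1,\ldots,J_L\subseteq[N]$, and suppose that
each element of $[N]$ lies in exactly $m\ge1$ of these sets. For functions
$w_l:Y^{J_l}\to[0,\infty)$,
\[
\sum_{x\in Y^N}\prod_{l=1}^Lw_l(x_{J_l})^{1/m}
\le\prod_{l=1}^L\Bigl(\sum_{x\in Y^{J_l}}w_l(x)\Bigr)^{1/m}.
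\]
\end{lemma}

\subsection{Weights}

Since $2/p_k=1+1/k$, H\"older's inequality gives, on any measure space and
for $w>0$,
\begin{equation}\label{eq:Holder}
\|g\|_{p_k}^2\le\Bigl(\int w\Bigr)^{1/k}\int|g|^2w^{-1/k}.
\end{equation}
A \emph{weight} on a finite set is a positive function whose sum is at most
$1$. For $I\subset(0,\infty)$ define
\begin{equation}\label{eq:energy}
\cE_I(f)=\inf_w\sum_{|S|\in I}\|f_S\|_2^2\,w(S)^{-1/|S|},
\end{equation}
where $w$ runs over the weights on $\{S\subseteq[N]:|S|\in I\}$. Empty sums
are zero.

\begin{lemma}\label{lem:energy}
\leavevmode
\begin{enumerate}
\item $\cE_{\{k\}}(f)=\cA_k(f)^2$, and $\cA_k(f)^2\le\cE_I(f)$ for $k\in I$.
\item If $I$ contains exactly $m$ integers, then
$\cE_I(f)\le m\sum_{k\in I}\cA_k(f)^2$.
\item If $f$ has interaction order at most $d$, then
$\bigl(\sum_{|S|\in I}\|f_S\|_2^{p_d}\bigr)^{2/p_d}\le\cE_I(f)$.
If also $I\subset(0,d/2]$, the left side is at most $\|f\|_2\,\cE_I(f)^{1/2}$.
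\end{enumerate}
\end{lemma}

\begin{proof}
The lower bounds for the energy in (1) follow from \eqref{eq:Holder}. Equality
on a single level is approached by taking $w(S)$ proportional to
$\|f_S\|_2^{p_k}+\varepsilon$. For (2), choose a weight on each level and
divide all of them by $m$. For (3), apply \eqref{eq:Holder} with $k=d$ and use
$w(S)^{-1/d}\le w(S)^{-1/|S|}$ for $|S|\le d$. If $|S|\le d/2$, use instead
$w(S)^{-1/d}\le(w(S)^{-1/|S|})^{1/2}$ and Cauchy--Schwarz.
\end{proof}

\subsection{Multi-block reduction}

In this subsection and the next, $h=\sum_S\wh h(S)x^S$ is a real function on
$\{-1,1\}^N$, where $x^S=\prod_{j\in S}x_j$. Thus $\|h_S\|_2=|\wh h(S)|$. For
$J\subseteq[N]$ and $y\in\{-1,1\}^{[N]\setminus J}$, let $h^{J,y}=h(\cdot,y)$,
a function on $\{-1,1\}^J$. The symbol $\E_y$ denotes the uniform average.

\begin{lemma}\label{lem:reduction}
Let $J_1,\ldots,J_L$ be random subsets of $[N]$ such that every coordinate
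always lies in exactly $m\ge1$ of them. Let $I\subset(0,\infty)$,
$I'\subset[2,\infty)$, $0<\eta\le1$ and $\Lambda>0$. Suppose that for every
$S$ with $r=|S|\in I$, the numbers $k_l=|S\cap J_l|$ satisfy
\begin{equation}\label{eq:good}
k_l\in I',\qquad
\frac{Lk_l}{mr}\Bigl(\frac{k_l+1}{k_l-1}\Bigr)^{r-k_l}\le\Lambda
\qquad(1\le l\le L)
\end{equation}
with probability at least $\eta$. Then
\[
\cE_I(h)\le\frac{\Lambda}{\eta^2L}\sum_{l=1}^L\E\,\E_y\,\cE_{I'}(h^{J_l,y}).
\]
\end{lemma}

\begin{proof}
For every $J$ and $y$, choose a weight $w_{J,y}$ on
$\{A\subseteq J:|A|\in I'\}$. Put $w_J=\E_yw_{J,y}$, and extend $w_J$ by zero
to the other subsets of $J$. Let $A\subseteq J$ with $k=|A|\in I'$. The
function $y\mapsto\wh{h^{J,y}}(A)$ has Walsh coefficients $\wh h(A\cup B)$,
$B\subseteq[N]\setminus J$. Lemma~\ref{lem:hyper} and \eqref{eq:Holder} give
\begin{equation}\label{eq:section}
\sum_{S:\,S\cap J=A}\Bigl(\frac{k-1}{k+1}\Bigr)^{|S|-k}
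\wh h(S)^2\,w_J(A)^{-1/k}
\le\E_y\,\wh{h^{J,y}}(A)^2\,w_{J,y}(A)^{-1/k}.
\end{equation}

Define
\[
v(S)=\prod_{l=1}^Lw_{J_l}(S\cap J_l)^{1/m},\qquad w(S)=\E\,v(S).
\]
By Lemma~\ref{lem:Finner} with $Y=\{0,1\}$, we have $\sum_Sv(S)\le1$ for every
outcome. Fix $S$ with $r=|S|\in I$, and let $G_S$ be the event
\eqref{eq:good}. On $G_S$ we have $v(S)>0$, so $w$ restricts to a weight on
the levels in $I$. The numbers $k_l/(mr)$ sum to $1$. Hence, on $G_S$, the
arithmetic--geometric mean inequality gives
\begin{align*}
v(S)^{-1/r}
&=\prod_{l=1}^L\bigl(w_{J_l}(S\cap J_l)^{-1/k_l}\bigr)^{k_l/(mr)}\\
&\le\frac\Lambda L\sum_{l=1}^L\Bigl(\frac{k_l-1}{k_l+1}\Bigr)^{r-k_l}
w_{J_l}(S\cap J_l)^{-1/k_l}.
\end{align*}
Also $w(S)\ge\mathbb P(G_S)\,\E[v(S)\mid G_S]$. By convexity of
$u\mapsto u^{-1/r}$,
\[
w(S)^{-1/r}\le\mathbb P(G_S)^{-1-1/r}\,\E\bigl[\mathbf1_{G_S}v(S)^{-1/r}\bigr]
\le\eta^{-2}\,\E\bigl[\mathbf1_{G_S}v(S)^{-1/r}\bigr].
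\]
Multiply by $\wh h(S)^2$, sum over $S$, and apply \eqref{eq:section} to each
$J_l$ and each $A$. Taking the infimum over each $w_{J,y}$ completes the proof.
\end{proof}

\subsection{Fixed interaction levels}

Put
\[
\partial_jh=\sum_{S\ni j}\wh h(S)x^{S\setminus\{j\}},\qquad
\cG h=\sum_{j=1}^N|\partial_jh|.
\]
On a section, $\cG h^{J,y}=\sum_{j\in J}|\partial_jh(\cdot,y)|$.

\begin{proposition}\label{prop:fixed}
For every $h:\{-1,1\}^N\to\mathbb R$ and every $k\ge1$,
\[
\cA_k(h)\le C\,5^k\,\|\cG h\|_2 .
\]
\end{proposition}

\begin{proof}
For $k=1$, use $|\wh h(\{j\})|\le\|\partial_jh\|_1$. Now fix $N$, and let $X$
be the least constant such that $\cA_2(h)\le X\|\cG h\|_2$ for all real
functions of at most $N$ Boolean variables. It is finite, because both sides
are seminorms on finite-dimensional spaces and $\cG h=0$ only for constant
$h$.

\emph{Higher levels.} Let $k\ge3$. Assign the coordinates independently and
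uniformly to blocks $B_1,\ldots,B_k$, and put $J_l=B_l\cup B_{l+1}$, with
$B_{k+1}=B_1$. A set of size $k$ meets every block once with probability
$k!/k^k\ge e^{-k}$. Apply Lemma~\ref{lem:reduction} with $L=k$, $m=2$,
$I=\{k\}$, $I'=\{2\}$, $\eta=e^{-k}$ and $\Lambda=3^{k-2}$. Since
$\E_y\|\cG h^{J,y}\|_2^2\le\|\cG h\|_2^2$ and $e\sqrt3<5$, we obtain
\begin{equation}\label{eq:higher}
\cA_k(h)\le5^kX\,\|\cG h\|_2\qquad(k\ge3).
\end{equation}
It remains to bound $X$ by an absolute constant.

\emph{Level two.} Assume $\cA_2(h)>0$. For $i\ne j$ let $c_{ij}$ be the real
cube root of $\wh h(\{i,j\})/\cA_2(h)$, and put $c_{jj}=0$. Then
\[
\sum_{i>j}c_{ij}^4=1,\qquad \sum_{i>j}c_{ij}\,\wh h(\{i,j\})=\cA_2(h),
\]
where the sums run over pairs. For nonempty $V\subseteq[N]$, Cauchy--Schwarz
gives $\sum_{i,j\in V}c_{ij}^2\le\sqrt2\,|V|$. Hence some $j\in V$ satisfies
$\sum_{i\in V}c_{ij}^2\le2$. Removing such indices one at a time and
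relabelling, we may assume that
\begin{equation}\label{eq:rows}
\sum_{i:\,i>j}c_{ij}^2\le2\qquad(1\le j\le N).
\end{equation}
With $\theta=1/200$, consider the Riesz products
\[
R_j(x)=\operatorname{Im}\prod_{i:\,i>j}(1+\mathrm i\theta c_{ij}x_i)
=\sum_{\substack{T\subseteq\{j+1,\ldots,N\}\\ |T|\text{ odd}}}
(-1)^{(|T|-1)/2}\theta^{|T|}\prod_{i\in T}c_{ij}x_i .
\]
By \eqref{eq:rows}, $|R_j|\le e^{\theta^2}\le2$. Expand
$\sum_j\E[R_j\,\partial_jh]$ and isolate the terms with $|T|=1$. This gives
\begin{equation}\label{eq:Riesz}
\theta\,\cA_2(h)\le2\|\cG h\|_1+\sum_{m\ge3}\theta^m\Sigma_m,
\qquad
\Sigma_m=\sum_j\sum_{\substack{T\subseteq\{j+1,\ldots,N\}\\ |T|=m}}
|\wh h(T\cup\{j\})|\prod_{i\in T}|c_{ij}| .
\end{equation}
Each set of size $m+1$ occurs exactly once in $\Sigma_m$, and the exponent
conjugate to $p_{m+1}$ is $2+2/m$. By H\"older's inequality and
\eqref{eq:rows},
\[
\sum_j\Bigl(\sum_{i:\,i>j}|c_{ij}|^{2+2/m}\Bigr)^m
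\le\sum_j\Bigl(\sum_{i:\,i>j}c_{ij}^2\Bigr)^{m-1}\sum_{i:\,i>j}c_{ij}^4
\le2^{m-1}.
\]
A second application of H\"older's inequality yields
$\Sigma_m\le2^m\cA_{m+1}(h)$. Inserting \eqref{eq:higher} in \eqref{eq:Riesz},
we find
\[
\cA_2(h)\le\Bigl(400+1000X\sum_{m\ge3}20^{-m}\Bigr)\|\cG h\|_2
\le\Bigl(400+\frac X2\Bigr)\|\cG h\|_2 .
\]
Thus $X\le800$, independently of $N$.
\end{proof}

\subsection{Two-point sections}

Let $f:\Omega^N\to\mathbb R$. Regard $\omega=((u_j,v_j))_{j\le N}$ as a uniform
point of $(\Omega^2)^N$. For $\xi\in\{-1,1\}^N$ put
\begin{equation}\label{eq:two-point}
h_\omega(\xi)=f(x(\omega,\xi)),\qquad
x(\omega,\xi)_j=\begin{cases}u_j,&\xi_j=1,\\ v_j,&\xi_j=-1.\end{cases}
\end{equation}
Then $\|h_\omega\|_\infty\le\|f\|_\infty$. If $f$ has interaction order at most
$d$, then $h_\omega$ has degree at most $d$.

\begin{lemma}\label{lem:transfer}
For every $a>0$,
\[
\cE_{[a,2a]}(f)\le(2q^2)^{16}\,\E_\omega\,\cE_{[a/4,2a]}(h_\omega).
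\]
\end{lemma}

\begin{proof}
For $A\subseteq[N]$, put $F_A(\omega)=\wh{h_\omega}(A)$. Then
\[
F_A=\sum_{S\supseteq A}F_{A,S},\qquad
F_{A,S}(\omega)=2^{-|S|}\sum_{\xi\in\{-1,1\}^S}\xi^Af_S(x(\omega,\xi)).
\]
The function $F_{A,S}$ depends only on the pairs $(u_j,v_j)$ with $j\in S$,
and it has mean zero in each of them. It is therefore the $S$-component of
$F_A$ on $(\Omega^2)^N$. The $2^{|S|}$ functions
$\omega\mapsto f_S(x(\omega,\xi))$ have norm $\|f_S\|_2$. They are pairwise
orthogonal: if $\xi_j\ne\xi_j'$, then $u_j$ occurs in only one of the two
functions, which has mean zero in $u_j$. Consequently,
\begin{equation}\label{eq:thinning}
\|F_{A,S}\|_2^2=2^{-|S|}\|f_S\|_2^2 .
\end{equation}

For each $\omega$, choose a weight $w_\omega$ on the sets with size in
$[a/4,2a]$. Put
\[
\overline w=\E_\omega w_\omega,\qquad
W=\E_\omega\sum_AF_A(\omega)^2\,w_\omega(A)^{-1/|A|}.
\]
By \eqref{eq:Holder},
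\begin{equation}\label{eq:W}
\sum_{|A|\in[a/4,2a]}\|F_A\|_{p_{|A|}}^2\,\overline w(A)^{-1/|A|}\le W .
\end{equation}
It suffices to show that $\cE_{[a,2a]}(f)\le(2q^2)^{16}W$.

Suppose first that $a<8$. The function $F_{S,S}$ is a conditional expectation
of $F_S$, and it is defined on a uniform space of $q^{2|S|}$ points. Hence
\[
2^{-|S|/2}\|f_S\|_2=\|F_{S,S}\|_2\le q^{|S|}\|F_{S,S}\|_1
\le q^{|S|}\|F_S\|_{p_{|S|}} .
\]
Since $|S|<16$ on the levels concerned, the claim follows from \eqref{eq:W},
using the weight $\overline w$.

Now let $a\ge8$. For $r=|S|\in[a,2a]$, let $\mathcal B_S$ consist of the sets
$A\subseteq S$ with $r/4\le|A|\le3r/4$. Chebyshev's inequality gives
$|\mathcal B_S|\ge(1-4/r)2^r\ge2^{r-1}$. Define
\[
w(S)=\frac1{|\mathcal B_S|}\sum_{A\in\mathcal B_S}
\overline w(A)\,\overline w(S\setminus A).
\]
This is a weight, because $\sum_Sw(S)\le(\sum_A\overline w(A))^2\le1$. We have
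\[
\bigl(\overline w(A)\,\overline w(S\setminus A)\bigr)^{-1/r}
\le\overline w(A)^{-1/|A|}+\overline w(S\setminus A)^{-1/|S\setminus A|},
\]
since the left side is a weighted geometric mean of the two terms on the
right. By convexity and the symmetry of $\mathcal B_S$ under complements,
\begin{equation}\label{eq:split}
w(S)^{-1/r}\le4\cdot2^{-r}\sum_{A\in\mathcal B_S}\overline w(A)^{-1/|A|}.
\end{equation}
If $A\in\mathcal B_S$ and $k=|A|$, then $k\ge2$ and $k-1\ge r/8$. Since
$\gamma_{q^2}\le\log q$,
\[
\Bigl(\frac{k+1}{k-1}\Bigr)^{2\gamma_{q^2}r}
\le\exp\Bigl(\frac{4r\log q}{k-1}\Bigr)\le q^{32}.
\]
Apply Lemma~\ref{lem:hyper} on $(\Omega^2)^N$ to $F_A$, and use
\eqref{eq:thinning}. For each $A$ this gives
\[
\sum_{\substack{|S|\in[a,2a]\\ \mathcal B_S\ni A}}2^{-|S|}\|f_S\|_2^2
\le q^{32}\|F_A\|_{p_{|A|}}^2 .
\]
Together with \eqref{eq:split} and \eqref{eq:W}, we obtain
$\cE_{[a,2a]}(f)\le4q^{32}W$.
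\end{proof}

\section{Proof of Theorem A}

\subsection{Reduction to sparse sections}

The following inequality holds for all functions on the cube, with no
restriction on the degree.

\begin{proposition}\label{prop:main}
For every $h:\{-1,1\}^N\to\mathbb R$ and every $a\ge1/2$,
\[
\cE_{[a/4,2a]}(h)\le C\Bigl(\|\cG h\|_2^2+a\sum_{j=1}^N\|\partial_jh\|_2^2\Bigr).
\]
\end{proposition}

\begin{proof}
Start with $a_0=a/4$, $b_0=2a$ and $t_0=1$. As long as $a_i\ge3^6$, put
$L_i=\lfloor a_i^{1/6}\rfloor\ge3$ and
\[
a_{i+1}=\Bigl(1-\frac1{L_i}-\frac1{L_i^2}\Bigr)a_i,\quad
b_{i+1}=\Bigl(1-\frac1{L_i}+\frac1{L_i^2}\Bigr)b_i,\quad
t_{i+1}=\Bigl(1-\frac1{L_i}\Bigr)t_i .
\]
Note that $a_{i+1}\ge\frac59\,3^6>2$. Let $n$ be the first index with
$a_n<3^6$.

The sequence $(L_i)$ is nonincreasing. It takes each value $L$ at most six
times, because $(1-1/L)^6(L+1)^6<L^6$. Therefore
\begin{equation}\label{eq:summable}
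\sum_{i<n}\frac1{L_i(L_i-1)}\le6\sum_{L\ge3}\frac1{L(L-1)}=3 .
\end{equation}
It follows that the two ratios
\[
\frac{a_n}{a_0t_n}=\prod_{i<n}\Bigl(1-\frac1{L_i(L_i-1)}\Bigr),\qquad
\frac{b_n}{b_0t_n}=\prod_{i<n}\Bigl(1+\frac1{L_i(L_i-1)}\Bigr)
\]
lie between positive absolute constants. Since $1/8\le a_n<3^6$, we get
\begin{equation}\label{eq:end}
c/a\le t_n\le C/a,\qquad b_n\le C .
\end{equation}

Write $J\sim t$ when each coordinate belongs to $J$ independently with
probability $t$. We claim that, for $i<n$, $L=L_i$ and every real function
$g$ on a Boolean cube,
\begin{equation}\label{eq:step}
\cE_{[a_i,b_i]}(g)\le\Bigl(1-\frac1L\Bigr)^{-2}e^{C/L^2}\,
\E_{J\sim1-1/L}\,\E_y\,\cE_{[a_{i+1},b_{i+1}]}(g^{J,y}).
\end{equation}
Assign the coordinates independently and uniformly to $L$ blocks, and let
$J_l$ be the complement of the $l$th block. Then $J_l\sim1-1/L$, and each
coordinate lies in $m=L-1$ of these sets. Let $r=|S|\in[a_i,b_i]$, so that
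$r\ge L^6$. Each $r-k_l=|S\setminus J_l|$ is binomial, with mean $r/L$ and
variance at most $r/L$. By Chebyshev's inequality and a union bound,
\[
\Bigl|r-k_l-\frac rL\Bigr|\le\frac r{L^2}\qquad(1\le l\le L)
\]
holds with probability at least $1-L^4/r\ge1-L^{-2}$. On this event
$k_l\in[a_{i+1},b_{i+1}]$ and
\[
\frac{Lk_l}{(L-1)r}\le1+\frac1{L(L-1)} .
\]
Using $1/r\le1/L^2$, we also have
\[
(r-k_l)\log\frac{k_l+1}{k_l-1}\le\frac{2(r-k_l)}{k_l-1}
\le\frac{2(L^{-1}+L^{-2})}{1-L^{-1}-2L^{-2}}
=\frac2{L-2}\le-2\log\Bigl(1-\frac1L\Bigr)+\frac{12}{L^2}.
\]
Lemma~\ref{lem:reduction} now gives \eqref{eq:step}.

A random section of a random section is again a random section, and the
densities multiply. Iterate \eqref{eq:step} and use \eqref{eq:summable}. With
$t=t_n$, we obtain
\[
\cE_{[a/4,2a]}(h)\le Ct^{-2}\,\E_{J\sim t}\,\E_y\,\cE_{[a_n,b_n]}(h^{J,y}).
\]
Since $b_n\le C$, Lemma~\ref{lem:energy}(2) and Proposition~\ref{prop:fixed}
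bound the last energy by $C\|\cG h^{J,y}\|_2^2$. Finally,
\[
\E_{J\sim t}\,\E_y\|\cG h^{J,y}\|_2^2
=\E_{J\sim t}\Bigl\|\sum_{j\in J}|\partial_jh|\Bigr\|_2^2
=t^2\|\cG h\|_2^2+t(1-t)\sum_j\|\partial_jh\|_2^2 .
\]
The proposition follows from $t^{-1}\le Ca$.
\end{proof}

\subsection{The gradient inside the cube}

We identify $h$ with its multi-affine extension, which is bounded by
$\|h\|_\infty$ on $[-1,1]^N$. Put $T_\rho h(x)=h(\rho x)$. Recall Bernstein's
inequality: a trigonometric polynomial $\tau$ of degree at most $d$ satisfies
$\|\tau'\|_\infty\le d\|\tau\|_\infty$. The next estimate is known
\cite{Sar,FHKL}; we include its short proof.

\begin{lemma}\label{lem:Bernstein}
If $h:\{-1,1\}^N\to\mathbb R$ has degree at most $d$ and $0<\rho<1$, then
\[
\|\cG T_\rho h\|_\infty\le\frac{\rho\,d}{\sqrt{1-\rho^2}}\,\|h\|_\infty .
\]
\end{lemma}

\begin{proof}
Fix $x\in\{-1,1\}^N$ and write $\rho=\cos\phi$ with $0<\phi<\pi/2$. For signs
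$\varepsilon_j$, the function
\[
\tau(u)=h\bigl((x_j\cos(\phi+\varepsilon_ju))_{j\le N}\bigr)
\]
is a trigonometric polynomial of degree at most $d$, bounded by
$\|h\|_\infty$. For a suitable choice of signs,
$\tau'(0)=\sin\phi\sum_j|(\partial_jh)(\rho x)|$. Apply Bernstein's inequality
and use $\partial_jT_\rho h(x)=\rho\,(\partial_jh)(\rho x)$.
\end{proof}

\subsection{Completion of the proof}

Let $f:\Omega^N\to[-1,1]$ have interaction order at most $d$, and let
$a\ge1/2$. Fix $\omega$, and put $h=h_\omega$ and $\rho^2=a/(a+1)$. For
$|S|\le2a$ we have $\rho^{-2|S|}\le e^2$. Hence
\[
\cE_{[a/4,2a]}(h)\le e^2\,\cE_{[a/4,2a]}(T_\rho h).
\]
Lemma~\ref{lem:Bernstein} gives $\|\cG T_\rho h\|_2\le d\sqrt a$, and Parseval's
identity gives $\sum_j\|\partial_jT_\rho h\|_2^2\le d$. By
Proposition~\ref{prop:main} and Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:window}
\cE_{[a,2a]}(f)\le Cq^{32}\,a\,d^2 .
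\end{equation}
Taking $a=k$ and using Lemma~\ref{lem:energy}(1) and \eqref{eq:basis} proves
\eqref{eq:levels}.

The intervals
\begin{equation}\label{eq:dyadic}
I_i=[2^{-i}d,\,2^{1-i}d],\qquad 1\le i\le1+\log_2d,
\end{equation}
cover $[1,d]$, and their left endpoints are at least $1/2$. By the triangle
inequality, Lemma~\ref{lem:energy}(3) and \eqref{eq:window},
\[
\Bigl(\sum_S\|f_S\|_2^{p_d}\Bigr)^{1/p_d}
\le1+\sum_i\cE_{I_i}(f)^{1/2}
\le1+Cq^{16}d\sum_{i\ge1}(2^{-i}d)^{1/2}\le Cq^{16}d^{3/2}.
\]
Together with \eqref{eq:basis}, this proves the first assertion of Theorem~A.
Complex functions are treated by separating real and imaginary parts.

It remains to prove the Boolean lower bound. We start from a form of the kind
used in \cite{BH}. Let $H$ be a real Hadamard matrix of order $n$, a power of
$2$. On $kn$ Boolean variables put
\[
g(x)=n^{-(k+1)/2}\sum_{i_1,\ldots,i_k=1}^n
H_{i_1i_2}\cdots H_{i_{k-1}i_k}\,x_{1,i_1}\cdots x_{k,i_k}.
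\]
Since $H$ has operator norm $\sqrt n$, we have $\|g\|_\infty\le1$. There are
$n^k$ nonzero coefficients, each of modulus $n^{-(k+1)/2}$. Thus
$\|g\|_2^2=1/n$, and $\|\wh g\|_{p_k'}=1/n$ for the exponent $p_k'$ conjugate to
$p_k$. Bonami's inequality \cite{Bon} gives $\|g\|_4^4\le9^k/n^2$.

Let $m$ be the largest odd integer not exceeding $d/k$, so that $m\ge d/(3k)$.
Let $f$ be the $m$th Chebyshev polynomial evaluated at $g$. Then
$\|f\|_\infty\le1$, the degree of $f$ is at most $d$, and
$f=\pm mg+O_m(|g|^3)$. Hence
\[
\frac{\cA_k(f)}n\ge|\E[fg]|\ge\frac mn-O_{m,k}(n^{-2}).
\]
Letting $n\to\infty$ completes the proof of Theorem~A. \qed

\section{Theorem B and its consequences}

\subsection{Reduction to a gradient bound}

\begin{lemma}\label{lem:gradient-suffices}
Let $f:\Omega^N\to[-1,1]$ have interaction order at most $d$. Suppose that
$K\ge d$ and $\|\cG h_\omega\|_2\le K$ for every $\omega$. Then
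$\|\wh f_\Phi\|_{p_d}\le C(q)K$.
\end{lemma}

\begin{proof}
We have $\sum_j\|\partial_jh_\omega\|_2^2\le d$. Proposition~\ref{prop:main} and
Lemma~\ref{lem:transfer} therefore give $\cE_{I_i}(f)\le C(q)K^2$ for the
intervals \eqref{eq:dyadic}. For $i\ge2$ we have $I_i\subset(0,d/2]$. Both
parts of Lemma~\ref{lem:energy}(3) then yield
\[
\Bigl(\sum_S\|f_S\|_2^{p_d}\Bigr)^{1/p_d}
\le1+C(q)K+C(q)\sqrt K\log_2d\le C(q)K .
\]
Apply \eqref{eq:basis}.
\end{proof}

Filmus, Hatami, Keller and Lifshitz \cite{FHKL} conjecture that
$\|\cG h\|_1=O(d)$ for all $h:\{-1,1\}^N\to[-1,1]$ of degree at most $d$. By
Lemma~\ref{lem:gradient-suffices}, the same bound for $\|\cG h\|_2$ would
replace $d^{3/2}$ by $d$ in Theorem~A. We do not prove that bound. The next two
lemmas give it with logarithmic losses.

\subsection{Proof of Theorem B}

The first lemma rests on an inequality of Harris \cite{Har}, which was applied
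to homogeneous polynomials on the cube in \cite{FHKL}.

\begin{lemma}\label{lem:Harris}
If $f:\Omega^N\to[-1,1]$ is homogeneous of order $d$, then
$\|\cG h_\omega\|_\infty\le Cq\,d\log(ed)$ for every $\omega$.
\end{lemma}

\begin{proof}
For signed measures $\nu_j$ on $\Omega$ of total mass one, put
$F(\nu)=\int f\,d(\nu_1\otimes\cdots\otimes\nu_N)$. Since $f_S=0$ unless
$|S|=d$, the function $F$ is a $d$-homogeneous polynomial in the differences
$\nu_j-\mu_q$. It is bounded by $1$ when all $\nu_j$ are probability measures.

Fix $\omega$ and $\xi$, and put $x=x(\omega,\xi)$ and $x'=x(\omega,-\xi)$. For
signs $\varepsilon_j$ and real $t$, let
\[
\nu_j(t)=\delta_{x_j}+\frac tq\,\varepsilon_j(\delta_{x_j'}-\delta_{x_j}),
\qquad Q(t)=F(\nu(t)).
\]
Then $Q$ is a polynomial, and $Q'(0)=2\,\cG h_\omega(\xi)/q$ for a suitable
choice of signs. Since $\mu_q$ gives mass $1/q$ to every point,
\[
\mu_q+\frac{\nu_j(t)-\mu_q}{1+|t|}=\frac{|t|\mu_q+\nu_j(t)}{1+|t|}
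\]
is a probability measure. Homogeneity gives $|Q(t)|\le(1+|t|)^d$ on
$\mathbb R$.

In each half-plane, $\log|Q|$ is majorized by the Poisson integral of its
boundary values. Hence, for $0<|z|\le1/e$,
\[
\log|Q(z)|\le\frac d\pi\int_{\mathbb R}
\frac{\log\bigl(1+|z|(1+|v|)\bigr)}{1+v^2}\,dv
\le Cd\,|z|\log\frac1{|z|},
\]
as one sees by splitting the integral at $|v|=1/|z|$. Thus $|Q|\le C$ on the
circle $|z|=1/(ed\log(ed))$. Cauchy's estimate gives
$|Q'(0)|\le Cd\log(ed)$.
\end{proof}

The commutator bound in the next proof is the one behind the estimate of
spectral sensitivity by degree in \cite{ABKRT}. We apply it to the test
functions $e^{-\mathrm i\tau h}$.

\begin{lemma}\label{lem:commutator}
If $h:\{-1,1\}^N\to[-1,1]$ has degree at most $d$ and $N\ge d$, then
$\|\cG h\|_2\le Cd\log(eN/d)$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ multiply the $k$th Walsh level by $k$, and let $M$ be
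multiplication by $h$. The operator $M$ is a contraction on $L_2$ and changes
the level by at most $d$. The matrix elements of
$e^{\mathrm iu\mathcal L}Me^{-\mathrm iu\mathcal L}$ between unit vectors are
therefore trigonometric polynomials in $u$ of degree at most $d$, bounded by
$1$. Bernstein's inequality gives $\|\mathcal LM-M\mathcal L\|\le d$.

Let $x^{(j)}$ be $x$ with its $j$th sign changed, and put
$\Delta_j(x)=h(x)-h(x^{(j)})$. Then $|\Delta_j|=2|\partial_jh|\le2$ and
\[
(\mathcal LM-M\mathcal L)g(x)=\frac12\sum_j\Delta_j(x)\,g(x^{(j)}).
\]
Take $g=e^{-\mathrm i\tau h}$, multiply by $e^{\mathrm i\tau h(x)}$, and take
imaginary parts. We obtain
$\|\frac12\sum_j\Delta_j\sin(\tau\Delta_j)\|_2\le d$ for all real $\tau$.
Integrating against $e^{-\delta\tau}d\tau$ on $(0,\infty)$ gives
\[
\Bigl\|\frac12\sum_j\frac{\Delta_j^2}{\Delta_j^2+\delta^2}\Bigr\|_2
\le\frac d\delta\qquad(\delta>0).
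\]
For $0<|\Delta|\le2$,
\[
\frac\pi4|\Delta|\le|\Delta|\arctan\frac2{|\Delta|}
=\int_0^2\frac{\Delta^2}{\Delta^2+\delta^2}\,d\delta
\le\frac dN+\int_{d/N}^2\frac{\Delta^2}{\Delta^2+\delta^2}\,d\delta .
\]
Summing over $j$ and taking norms yields
$\frac\pi4\|\cG h\|_2\le\frac d2+d\log(2N/d)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $f$ is real and $\|f\|_\infty\le1$. Part (1) follows from
Lemmas~\ref{lem:gradient-suffices} and~\ref{lem:Harris}. For part (2), apply
Lemma~\ref{lem:commutator} to each $h_\omega$ and then use
Lemma~\ref{lem:gradient-suffices}.
\end{proof}

\subsection{Hardy--Littlewood constants}

For $2d\le p\le\infty$, let $\mathsf H_{d,p}(\Phi)$ be the best dimension-free
constant in
\[
\|\wh f_\Phi\|_\varrho\le\mathsf H_{d,p}(\Phi)
\sup_{\substack{z\in\mathbb C^N\\ \|z\|_p\le1}}\ \max_{x\in\Omega^N}
\Bigl|\sum_{|S|=d}f_S(x)\prod_{j\in S}z_j\Bigr|,
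\qquad\frac1\varrho=\frac1{p_d}-\frac1p,
\]
for homogeneous $f$ of order $d$. In the range below, the bound of \cite{BNPR}
is the right side of \eqref{eq:old-q}.

\begin{corollary}\label{cor:HL}
Let $b>0$, $d\ge2$ and $p\ge\max\{2d,bd^2\}$. Then
$\mathsf H_{d,p}(\Phi)\le C(q,b)\,d\log(ed)$.
\end{corollary}

\begin{proof}
By \cite[Theorem~B]{BNPR},
\[
\mathsf H_{d,p}(\Phi)\le\mathsf B_d^{=}(\Omega,\Phi)^{1-2d/p}
\Bigl(\pi\sqrt{q-1}\,\sqrt d\,(2d-1)\,e^{2\gamma_q(d-1)}\Bigr)^{2d/p}.
\]
The last factor is at most $C(q,b)$. Apply Theorem~B(1) to the first.
\end{proof}

\section{Proof of Theorem C}

We use two results on analytic polynomials. If $R$ is $r$-homogeneous on
$\mathbb C^n$, then
\begin{equation}\label{eq:Weissler}
\|R\|_{L_2(\mathbb T^n)}\le2^{r/2}\|R\|_{L_1(\mathbb T^n)};
\end{equation}
see \cite{Wei,Bay}. Kulikov \cite[Section~5]{Kul} proved that, for $0<p\le2$
and $g(\zeta)=\sum_{a\ge0}g_a\zeta^a$,
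\[
\sum_{a\ge0}\binom{a+2/p-1}{a}^{-1}|g_a|^2\le\|g\|_{L_p(\mathbb T)}^2 .
\]
For $p=p_k$, the binomial coefficient equals $\prod_{j=1}^a(1+\frac1{jk})$.
This is at most $1+a/k$, because $u\mapsto\prod_{j=1}^a(1+u/j)$ is convex on
$[0,1]$, with values $1$ and $a+1$ at the endpoints. Thus
\begin{equation}\label{eq:Kulikov}
\sum_{a\ge0}\frac k{k+a}\,|g_a|^2\le\|g\|_{L_{p_k}(\mathbb T)}^2\qquad(k\ge1).
\end{equation}

Fix $d$. After adding unused variables, we may assume that $N=dn_0$ with
$n_0\ge2$. Let $n_0\le n\le N$. Call a positive function $w$ on
$\{\alpha\in\mathbb N_0^n:|\alpha|\le d\}$ \emph{admissible} if
\[
w(0)=1,\qquad\sum_\alpha w(\alpha)\le e^{n/n_0}.
\]
Put $\kappa_n=16^{-(n_0-1)/(n-1)}$. As before, $s(\alpha)$ is the number of
nonzero entries of $\alpha$. For $Q=\sum_{|\alpha|\le d}c_\alpha z^\alpha$ in
$n$ variables, define
\[
\mathcal F_n(Q,w)=\sum_{\alpha\ne0}\kappa_n^{s(\alpha)-1}|c_\alpha|^2\,
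w(\alpha)^{-1/|\alpha|},\qquad
\Gamma_n=\sup_{\|Q\|_\infty\le1}\ \inf_{w\text{ admissible}}\mathcal F_n(Q,w).
\]

\subsection{The initial estimate}

\begin{lemma}\label{lem:initial}
$\Gamma_{n_0}\le608$.
\end{lemma}

\begin{proof}
Let $n=n_0$ and $\|Q\|_\infty\le1$. Each homogeneous part $Q_r$ is an average of
unimodular multiples of rotations of $Q$, so $\|Q_r\|_\infty\le1$. For
$z,u\in\mathbb T^n$ we have $|Q_r(z+\zeta u)|\le(1+|\zeta|)^r$. Cauchy's
estimate on $|\zeta|=1/r$, with a suitable $u$, gives
$\sum_i|\partial Q_r/\partial z_i|\le er$ on $\mathbb T^n$. Put
$m_{i,r}=\|\partial Q_r/\partial z_i\|_2$. By \eqref{eq:Weissler},
\[
\sum_im_{i,r}\le er\,2^{(r-1)/2}\le3\cdot2^r .
\]
The positive numbers
\[
\lambda_i=\frac1{2n}+\frac16\sum_{r=1}^d4^{-r}m_{i,r}
\]
therefore have sum at most $1$. The function
$w(\alpha)=2^{-|\alpha|}\prod_{i\in\supp\alpha}\lambda_i$ is admissible, since
its sum is at most $\prod_i(1+\lambda_i)\le e$.

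Put $Y_\alpha=\sum_{i\in\supp\alpha}\lambda_i^{-1}$. Then
\[
\sum_{|\alpha|=r}|c_\alpha|^2Y_\alpha\le\sum_i\frac{m_{i,r}^2}{\lambda_i}
\le6\cdot4^r\sum_im_{i,r}\le18\cdot8^r .
\]
If $r=|\alpha|\ge1$ and $s=s(\alpha)$, then $s\le r$, and hence
\[
w(\alpha)^{-1/r}\le2Y_\alpha^{s/r}
=2\cdot16^s(16^{-r}Y_\alpha)^{s/r}\le2\cdot16^s(1+16^{-r}Y_\alpha).
\]
Since $\kappa_{n_0}=1/16$, we conclude that
\[
\mathcal F_{n_0}(Q,w)\le32\Bigl(\|Q\|_2^2+18\sum_{r\ge1}2^{-r}\Bigr)\le608 .
\qedhere
\]
\end{proof}

\subsection{Freezing one variable}

\begin{lemma}\label{lem:one-variable}
For $n_0<n\le N$, we have $\Gamma_n\le\frac n{n-1}\,\Gamma_{n-1}$.
\end{lemma}

\begin{proof}
Let $\|Q\|_\infty\le1$ and $\varepsilon>0$. For $\zeta\in\mathbb T$, let
$Q^{i,\zeta}$ be obtained by setting $z_i=\zeta$. Choose admissible functions
$w_{i,\zeta}$ in $n-1$ variables with
\[
\mathcal F_{n-1}(Q^{i,\zeta},w_{i,\zeta})<\Gamma_{n-1}+\varepsilon .
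\]
By continuity and compactness, they can be taken piecewise constant in
$\zeta$. The averages $w_i=\int_{\mathbb T}w_{i,\zeta}\,d\zeta$, with respect to
normalized Haar measure, are admissible. Write $\alpha^{(i)}$ for $\alpha$ with
its $i$th entry deleted, and put
\[
w(\alpha)=\prod_{i=1}^nw_i(\alpha^{(i)})^{1/(n-1)} .
\]
Then $w(0)=1$. Lemma~\ref{lem:Finner}, applied to the functions $w_i$ extended
by zero, gives $\sum_\alpha w(\alpha)\le e^{n/n_0}$. So $w$ is admissible.

Let $r=|\alpha|\ge1$, $k_i=r-\alpha_i$ and $\theta_i=k_i/((n-1)r)$. Then
$\sum_i\theta_i=1$ and $\sum_{i\in\supp\alpha}\theta_i=(s(\alpha)-1)/(n-1)$.
Therefore
\[
\sum_{i=1}^n\theta_i\bigl(s(\alpha^{(i)})-1\bigr)
=\frac{n-2}{n-1}\bigl(s(\alpha)-1\bigr).
\]
Since $\kappa_n=\kappa_{n-1}^{(n-2)/(n-1)}$ and $w_i(0)=1$, the
arithmetic--geometric mean inequality gives
\begin{align}
\kappa_n^{s(\alpha)-1}w(\alpha)^{-1/r}
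&=\prod_{i:\,k_i>0}\Bigl(\kappa_{n-1}^{s(\alpha^{(i)})-1}
w_i(\alpha^{(i)})^{-1/k_i}\Bigr)^{\theta_i}\notag\\
&\le\frac1{n-1}\sum_{i:\,k_i>0}\frac{k_i}{k_i+\alpha_i}\,
\kappa_{n-1}^{s(\alpha^{(i)})-1}w_i(\alpha^{(i)})^{-1/k_i}.
\label{eq:analytic-AMGM}
\end{align}

Fix $i$ and $\beta\in\mathbb N_0^{n-1}$ with $1\le k=|\beta|\le d$. The
coefficient of $Q^{i,\zeta}$ at $\beta$ is
$g(\zeta)=\sum_{\alpha^{(i)}=\beta}c_\alpha\zeta^{\alpha_i}$. By
\eqref{eq:Kulikov} and \eqref{eq:Holder},
\[
\sum_{\alpha^{(i)}=\beta}\frac k{k+\alpha_i}\,|c_\alpha|^2\,w_i(\beta)^{-1/k}
\le\int_{\mathbb T}|g(\zeta)|^2\,w_{i,\zeta}(\beta)^{-1/k}\,d\zeta .
\]
Multiply \eqref{eq:analytic-AMGM} by $|c_\alpha|^2$ and sum over $\alpha\ne0$.
The last estimate gives
\[
\mathcal F_n(Q,w)\le\frac1{n-1}\sum_{i=1}^n\int_{\mathbb T}
\mathcal F_{n-1}(Q^{i,\zeta},w_{i,\zeta})\,d\zeta
\le\frac n{n-1}(\Gamma_{n-1}+\varepsilon).
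\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

The two lemmas give $\Gamma_N\le608N/n_0=608d$. Let $\|P\|_\infty\le1$, and let
$w$ be admissible in $N$ variables, so that $\sum_\alpha w(\alpha)\le e^d$. For
$1\le|\alpha|\le d$,
\[
\kappa_N^{s(\alpha)-1}\ge\frac1{16},\qquad
w(\alpha)^{-1/d}\le1+w(\alpha)^{-1/|\alpha|}.
\]
By \eqref{eq:Holder} and Parseval's identity,
\[
\Bigl(\sum_\alpha|c_\alpha|^{p_d}\Bigr)^{2/p_d}
\le e\sum_\alpha|c_\alpha|^2w(\alpha)^{-1/d}
\le e\bigl(1+16\,\mathcal F_N(P,w)\bigr).
\]
Taking the infimum over $w$, we bound the left side by
$e(1+9728d)\le163^2d$. This proves Theorem~C. \qed

\end{document}
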